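# A short proof of Riemann–Roch for completions of higher equivariant K-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krishna described the completion of the rational higher equivariant K-theory of a smooth quasi-projective variety, at a maximal ideal of the representation ring, by the equivariant higher Chow groups of a fixed locus. We give a short proof of this theorem and of the non-abelian completion theorem behind it. The proof uses only the foundational properties of the two theories and Bloch's non-equivariant Riemann–Roch theorem. It removes the hypothesis that the support of the ideal is connected. It also supplies a residue field extension without which the original completion theorem is false.

## 1. Introduction

### 1.1 The theorem

The ground field $k$ is algebraically closed of characteristic zero. For a linear algebraic group $H$, an *$H$-variety* is a smooth quasi-projective $k$-scheme, possibly disconnected, with an action of $H$. All K-groups, Chow groups and representation rings are tensored with $\mathbb Q$.

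Let $I_H\subset R(H)$ be the augmentation ideal and $J_H\subset CH_H^*(\mathrm{pt})$ the ideal of positive degrees. For a module $M$ over a ring $R$ and a maximal ideal $\mathfrak m$, put
$$M^\wedge_{\mathfrak m}=\varprojlim M/\mathfrak m^nM,\qquad M^\sim_{\mathfrak m}=M\otimes_R R^\wedge_{\mathfrak m}.$$

Let $G$ be a connected linear algebraic group, $T$ a maximal torus and $X$ a $G$-variety. Let $\mathfrak m$ be a maximal ideal of $R(G)$, and choose a maximal ideal $\mathfrak n$ of $A=R(T)$ over it. Write
$$x\colon A\to L=A/\mathfrak n,\qquad \kappa=R(G)/\mathfrak m\subset L .$$
Both $\kappa$ and $L$ are number fields. By Hensel's lemma, $\kappa$ lifts uniquely to a subfield of $R(G)^\wedge_{\mathfrak m}$. We write $M_L=M\otimes_{\mathbb Q}L$.

The *support* of a prime $\mathfrak p\subset A$ is the intersection of the kernels of the characters $\chi$ of $T$ with $1-\chi\in\mathfrak p$. Let $S$ be the support of $\mathfrak n$, so that $\chi|_S=1$ if and only if $x(\chi)=1$. Put
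$$Z=Z_G(S),\qquad Y=X^S,\qquad \mathfrak q=\text{the preimage of }\mathfrak n\text{ in }R(Z).$$
The group $K_i^Z(Y)$ is graded by the characters of $S$ (Fact 4 below). Let $t_x$ be the automorphism of $K^Z_i(Y)_L$ that multiplies the part of weight $\chi|_S$ by $x(\chi)$.

**Theorem.** *For every $i\ge0$ the following hold.*

**(a)** *The ring $R(Z)_{\mathfrak q}$ is a localization of an étale $R(G)$-algebra and has residue field $L$. Restriction gives isomorphisms*
$$K_i^G(X)\otimes_{R(G)}R(Z)_{\mathfrak q}\xrightarrow{\ \sim\ }K_i^Z(X)_{\mathfrak q}\xrightarrow{\ \sim\ }K_i^Z(Y)_{\mathfrak q}.$$

**(b)** *Restriction gives isomorphisms*
$$K_i^G(X)^\wedge_{\mathfrak m}\otimes_\kappa L\xrightarrow{\ \sim\ }K_i^Z(X)^\wedge_{\mathfrak q}\xrightarrow{\ \sim\ }K_i^Z(Y)^\wedge_{\mathfrak q},$$
*and likewise with $(-)^\sim$ in place of $(-)^\wedge$.*

**(c)** *The maps $K_i^G(X)^\sim_{\mathfrak m}\to K_i^G(X)^\wedge_{\mathfrak m}$ and $K_i^Z(Y)^\sim_{\mathfrak q}\to K_i^Z(Y)^\wedge_{\mathfrak q}$ are injective.*

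**(d)** (Riemann–Roch) *Restriction, followed by $t_x$ and the Chern character, induces an isomorphism*
$$K_i^G(X)^\wedge_{\mathfrak m}\otimes_\kappa L\xrightarrow{\ \sim\ }CH_Z^*(Y,i)^\wedge_{J_Z}\otimes_{\mathbb Q}L=\prod_j CH^j_Z(Y,i)_L .$$

### 1.2 Comparison with Krishna's statements

Part (d) is Theorem 1.2 of [K1], without the hypothesis that $S$ is connected. Its left side is written $\widehat{K^G_i(X)}_{\mathfrak m,L}$ there. By (3) below, it is the completion of $K_i^G(X)_L$ at the $L$-point $x$, and this is how it is used in [K1, Lemma 5.1, Corollary 5.5].

The notation cannot mean $K_i^G(X)^\wedge_{\mathfrak m}\otimes_{\mathbb Q}L$ unless $\kappa=\mathbb Q$, when the two readings agree. Indeed, for $X=\mathrm{pt}$, $i=0$ and $\kappa\neq\mathbb Q$ that ring is not local, while the target is local.

Parts (b) and (c) are Theorem 1.3 of [K1], again without connectedness of $S$, and with one necessary correction. **The printed statement omits $\otimes_\kappa L$ and is false without it.** Take
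$$G=SL_2,\qquad X=\mathrm{pt},\qquad \mathfrak n=(t^2-3t+1)\subset\mathbb Q[t^{\pm1}].$$
Since $x(t)$ is not a root of unity, $S=Z=T$. The ideal $\mathfrak m=(t+t^{-1}-3)$ has residue field $\mathbb Q$, whereas $L=\mathbb Q(\sqrt5)$. So $R(G)^\wedge_{\mathfrak m}\to R(Z)^\wedge_{\mathfrak q}$ is not surjective. By (b), the printed statement holds for all $X$ exactly when $\kappa=L$.

Part (c) also needs a new argument. It is deduced in [K1] from the claim (Lemma 4.7 there) that $M^\sim\to M^\wedge$ is injective for every module over a noetherian ring. That claim fails for the $\mathbb Q[t]$-module $\mathbb Q(t)$ at the ideal $(t)$.

### 1.3 Previous work

Thomason [T2] proved localization for diagonalizable groups. Edidin and Graham proved Riemann–Roch for $i=0$ at the augmentation ideal [EG2]. Over $\mathbb C$ and with complex coefficients, they then proved the non-abelian completion theorem, and Riemann–Roch for $i=0$ at all maximal ideals [EG3].

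Krishna [K1] follows their method. Groups with simply connected derived group are treated by a theorem of Merkurjev, after an analysis of fundamental groups of centralizers. A general group is embedded in a suitable product of general linear groups, using a description of the representation ring by class functions. The case $\mathfrak m=I_G$ of (d) is imported from a companion paper [K2]. That paper first develops specialization maps and a decomposition theorem for equivariant higher Chow groups.

Later completion theorems assume that $X$ is projective or filtrable [K3], [TV], or concern derived completions of spectra [CJ], [KN]. In particular, [KN] treats all maximal ideals in the derived setting, with coefficients in $k$. I know of no argument other than [K1] with [K2] for the ordinary completions in (d) and all smooth quasi-projective $X$.

### 1.4 What is new

The proof below uses none of the reductions just described, and it assumes no equivariant fixed point, completion or Riemann–Roch theorem. Two observations shorten it.

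1. The passage from $G$ to $Z$ follows, for all groups at once and before any completion, from a transfer formula and Lagrange interpolation (Lemmas 1 and 2).
2. The module $K_i^T(X)$ is rarely finitely generated, but it embeds in a direct sum of copies of *one* finitely generated module (Lemma 4). This gives (c). It also lets the classical argument of Atiyah and Segal run, which replaces the appeal to [K2].

The sources of the individual ingredients are indicated where they occur.

## 2. Standard facts

Let $h^H(X)$ denote either $\bigoplus_iK_i^H(X)$ or $\bigoplus_i CH^*_H(X,i)$. Recall that
$$CH^j_H(X,i)=CH^j((X\times U)/H,i).$$
Here $U$ is an invariant open subset of a representation, with complement of codimension $>j$, on which $H$ acts freely with quasi-projective quotient. The Euler class $e(E)$ of a bundle is $\sum_p(-1)^p[\Lambda^pE^\vee]$ in K-theory and the top Chern class in Chow theory. For the foundations see [T1], [EG1] and [Bl].

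**Fact 1.** Both theories have products, pull-backs, projective push-forwards and restriction to subgroups. These satisfy the usual compatibilities, including the projection formula and flat base change. Inner automorphisms act trivially. If an invariant section of $E$ vanishes transversally along $\iota\colon X'\hookrightarrow X$, then $\iota_*\iota^*$ is multiplication by $e(E)$.

**Fact 2.** Both theories are invariant under pull-back to equivariant torsors under vector bundles, and $h^H(H/H'\times X)=h^{H'}(X)$. In particular $h^B(X)=h^T(X)$ if $B$ is connected solvable with maximal torus $T$.

**Fact 3.** A closed embedding $\iota\colon F\hookrightarrow X$ of $H$-varieties has an $R(H)$-linear exact sequence
$$\cdots\to K_i^H(F)\xrightarrow{\iota_*}K_i^H(X)\to K_i^H(X\setminus F)\xrightarrow{\partial}K_{i-1}^H(F)\to\cdots ,$$
where $K_{-1}=0$. It is compatible with push-forward and with restriction to open subsets, so Mayer–Vietoris holds. If $\mathcal N$ is the normal bundle, $\iota^*\iota_*$ is multiplication by $e(\mathcal N)$ [VV, Theorem 2.1].

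**Fact 4.** Every $H$-variety embeds equivariantly in some $\mathbb P(V)$ [Su]. The fixed scheme of a diagonalizable group is smooth, and its normal bundle has no nonzero fixed vector. If a central diagonalizable subgroup $D\subset H$ acts trivially on $X$, then $H$-bundles split canonically by $D$-weights. This grades $K_*^H(X)$ by the characters of $D$, compatibly with products. If moreover $H=H'\times D$, then $K_i^H(X)=K_i^{H'}(X)\otimes R(D)$.

**Fact 5** ([Bl, Theorem 9.1], [Gi]). For smooth quasi-projective $X$, the Chern character $\mathrm{ch}\colon K_i(X)\to CH^*(X,i)$ is bijective. It commutes with pull-backs and with multiplication by classes in $K_0$.

Applying $\mathrm{ch}$ on the quotients $(X\times U)/H$ defines $\mathrm{ch}\colon K_i^H(X)\to\prod_jCH_H^j(X,i)$, naturally in $(H,X)$.

We also use elementary invariant theory. If a finite group $W$ acts on a finitely generated $\mathbb Q$-algebra $A$, then $A^W$ is noetherian, $A$ is finite over $A^W$, and $W$ is transitive on the primes over any given prime of $A^W$.

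## 3. Proof of (a) and (b)

Let $H$ be any linear algebraic group, possibly disconnected, with maximal torus $T$. Put $W_H=N_H(T)/Z_{H^\circ}(T)$. For an $H$-variety $X$, the group $N_H(T)$ acts on $h^T(X)$ by transport of structure.

**Lemma 1.** *This action factors through $W_H$. There is an element $\varepsilon_H\in R(H)$, restricting to $|W_H|$ in $R(T)$, such that for all $X$ restriction gives*
$$K_i^H(X)[1/\varepsilon_H]=K_i^T(X)^{W_H},\qquad CH^*_H(X,i)=CH_T^*(X,i)^{W_H}.$$
*If $H$ is connected, then $\varepsilon_H=|W_H|$.*

For connected reductive groups, statements of this kind are well known; see [EG1], [HLS]. The transfer below is the twisted induction of [EG3]. We compute it with a vector field, as one does in topology [BM].

*Proof.* Let $B\supset T$ be a Borel subgroup of $H^\circ$. Then $N_H(T)\cap B=Z_{H^\circ}(T)$, and the $T$-fixed points of the projective variety $H/B$ are the points $wB$ with $w\in W_H$ [Bo, §§10–12]. Let $p\colon H/B\times X\to X$ be the projection and $s_w$ its section through $wB$.

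By Fact 2, each $a\in h^T(X)$ equals $s_1^*\operatorname{res}\tilde a$ for a unique $\tilde a\in h^H(H/B\times X)$. Let $n\in N_H(T)$ represent $w$. Then $n$ fixes $\operatorname{res}\tilde a$, and $n\circ s_1=s_w\circ n$. Hence
$$s_w^*\operatorname{res}\tilde a=n\cdot a .$$
In particular $n\cdot a$ depends only on $w$.

Let $e$ be the Euler class of the tangent bundle of $H/B$. Put $\operatorname{tr}(a)=p_*(e\tilde a)\in h^H(X)$, and let $\varepsilon\in h^H(\mathrm{pt})$ be the push-forward of $e$.

Embed $H/B$ in some $\mathbb P(V)$, and choose $\xi\in\operatorname{Lie}T$ on which the distinct weights of $V$ take distinct values. The vector field of $\xi$ is $T$-invariant, and on $\mathbb P(V)$ its zero scheme is $\mathbb P(V)^T$. So on $H/B$ its zero scheme is $(H/B)^T$, which is finite and reduced. By Fact 1, multiplication by $e$ on $h^T(H/B\times X)$ therefore equals $\sum_w s_{w*}s_w^*$. This and the projection formula give, respectively,
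$$\operatorname{res}\circ\operatorname{tr}=\sum_{w\in W_H}w,\qquad \operatorname{tr}\circ\operatorname{res}=\varepsilon .$$

Thus $\operatorname{res}$ maps onto the invariants, and its kernel is killed by $\varepsilon$. Taking $X=\mathrm{pt}$ and $a=1$ gives $\operatorname{res}\varepsilon=|W_H|$. This proves the claim for K-theory. In Chow theory $\varepsilon\in CH^0_H(\mathrm{pt})=\mathbb Q$, so $\varepsilon=|W_H|$ is already invertible. Finally, if $H$ is connected, every semisimple element is conjugate into $T$. So $R(H)\to R(T)$ is injective, and $\varepsilon_H=|W_H|$. ∎

Return to the setting of the Theorem, and put $W=W_G$ and $W'=W_Z$. The group $Z_G(T)$ is connected and lies in $Z$, so $W'$ is the subgroup of $W$ that acts trivially on $S$. An element $w$ acts trivially on $S$ if and only if $(w\chi)/\chi$ is trivial on $S$ for every character $\chi$. Hence
$$W'=\{w\in W: x\circ w=x\}.\tag{1}$$
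Put $R=A^W$ and $R'=A^{W'}$. By (1), averaging over $W'$ does not change the value of $x$, so $x(R')=L$.

**Lemma 2.** *There is $\delta\in R'\setminus\mathfrak n$ with the following properties. The algebra $R'[1/\delta]$ is étale over $R$. For every $A$-module $M$ with a semilinear $W$-action, $\delta$ kills the kernel and cokernel of the multiplication map*
$$\mu\colon R'\otimes_RM^W\to M^{W'}.$$

The first property is classical; compare [Ra, Ch. X].

*Proof.* Suppose $x\circ w=x$ on $R'$. Composing with the sum over $W'$ gives $\sum_{v\in W'}x\circ wv=|W'|\,x$ on $A$. By linear independence of characters, $x\circ wv=x$ for some $v$, so $w\in W'$. A $\mathbb Q$-vector space is not a finite union of proper subspaces. Hence there is $\theta\in R'$ with $x(w\theta)\ne x(\theta)$ for all $w\notin W'$. Put
$$f(t)=\prod_{w\in W/W'}(t-w\theta)\in R[t],\qquad g(t)=\frac{f(t)}{t-\theta}=\sum_jg_jt^j,\qquad \delta=g(\theta)=f'(\theta).$$
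Then $g_j\in R[\theta]$ and $x(\delta)\ne0$.

For $m\in M^{W'}$ let $\operatorname{Tr}m=\sum_{w\in W/W'}wm\in M^W$. Since $g(w\theta)=0$ for $w\notin W'$,
$$\sum_jg_j\operatorname{Tr}(\theta^jm)=\sum_{w\in W/W'}g(w\theta)\,wm=\delta m.\tag{2}$$
So $\psi(m)=\sum_jg_j\otimes\operatorname{Tr}(\theta^jm)$ satisfies $\mu\psi=\delta$. For $b\in R'$ and $m\in M^W$, formula (2) for the module $A$ gives
$$\psi\mu(b\otimes m)=\sum_jg_j\operatorname{Tr}(\theta^jb)\otimes m=\delta b\otimes m .$$
This proves the second property.

Formula (2) for $A$ also gives $\delta R'\subset R[\theta]$. A polynomial over $R$ that vanishes at $\theta$ vanishes at all the $w\theta$, which are distinct elements of a domain. Hence $R[\theta]=R[t]/(f)$. So $R'[1/\delta]=(R[t]/(f))[1/f']$, which is étale over $R$. ∎

The next lemma is Thomason's localization theorem [T2]. In our setting its proof is short.

**Lemma 3.** *Let $X$ be a $T$-variety and $\mathfrak p\subset R(T)$ a prime with support $D$. Then restriction $K_i^T(X)_{\mathfrak p}\to K_i^T(X^D)_{\mathfrak p}$ is bijective.*

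*Proof.* Embed $X$ in $\mathbb P(V)$ and choose coordinates $z_a$ that are weight vectors. Then $X\setminus X^D$ is the union of the open sets $\{z_az_b\ne0\}$ for which the weight $\chi$ of $z_a/z_b$ is nontrivial on $D$. On any invariant open subset of such a set, $z_a/z_b$ trivializes the line bundle $\chi$. So the element $1-\chi\notin\mathfrak p$ kills its K-groups. By Mayer–Vietoris, $K_*^T(X\setminus X^D)_{\mathfrak p}=0$. Hence $\iota_*$ is bijective at $\mathfrak p$, where $\iota\colon X^D\hookrightarrow X$.

Apply this to the zero section $\sigma$ of the normal bundle $\mathcal N$ of $X^D$, whose image is $\mathcal N^D$. Since $\sigma^*$ is bijective, $\iota^*\iota_*=e(\mathcal N)=\sigma^*\sigma_*$ is bijective at $\mathfrak p$. Therefore so is $\iota^*$. ∎

**Proof of (a).** Let $M=K_i^T(X)$. By Lemma 1,
$$R(G)=R,\quad K_i^G(X)=M^W,\quad R(Z)[1/\varepsilon_Z]=R',\quad K_i^Z(X)[1/\varepsilon_Z]=M^{W'},$$
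and $\varepsilon_Z\notin\mathfrak q$. Lemma 2 and the equality $x(R')=L$ now give the assertions on $R(Z)_{\mathfrak q}$ and the first isomorphism.

Since $W'$ fixes $\mathfrak n$, this is the only prime of $A$ over $\mathfrak q$. Hence $A_{\mathfrak q}=A_{\mathfrak n}$. By Lemma 3, $K_i^T(X)_{\mathfrak q}\to K_i^T(Y)_{\mathfrak q}$ is bijective. Taking $W'$-invariants gives the second isomorphism. ∎

**Proof of (b).** We use the following general remark. Let $R$ be any $\mathbb Q$-algebra and $\mathfrak m$ a maximal ideal whose residue field $\kappa$ is a number field. Let $\mathcal O$ be the local ring of an étale $R$-algebra at a prime over $\mathfrak m$, with residue field $L$. Its maximal ideal is $\mathfrak m\mathcal O$. The Hensel lifts of $\kappa$ and $L$ define a map
$$(R/\mathfrak m^n)\otimes_\kappa L\to \mathcal O/\mathfrak m^n\mathcal O .$$
This map of flat $R/\mathfrak m^n$-modules is bijective modulo the nilpotent ideal $\mathfrak m/\mathfrak m^n$, so it is bijective. Since $L/\kappa$ is finite, every $R$-module $M$ satisfies
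$$(M\otimes_R\mathcal O)^\wedge=M^\wedge_{\mathfrak m}\otimes_\kappa L,\qquad (M\otimes_R\mathcal O)^\sim=M^\sim_{\mathfrak m}\otimes_\kappa L.\tag{3}$$
With $R=R(G)$ and $\mathcal O=R(Z)_{\mathfrak q}$, this turns (a) into (b). ∎

One may also take for $\mathcal O$ the local ring of $R_L$ at an $L$-point over $\mathfrak m$. Then (3) identifies $M^\wedge_{\mathfrak m}\otimes_\kappa L$ with the completion of $M_L$ at that point.

## 4. A substitute for finite generation, and proof of (c)

**Lemma 4.** *For every $T$-variety $X$ and every $i$, the module $K_i^T(X)$ embeds in a direct sum of copies of a single finitely generated $R(T)$-module $P$.*

The injectivity in the first step of the proof is due to Vezzosi and Vistoli [VV, Theorem 1]; see [Du] for cohomology.

*Proof.* An embedding in $\mathbb P(V)$ shows that only finitely many stabilizers occur. We induct on their number, the empty variety being trivial. Let $D$ be the identity component of a stabilizer of maximal dimension. Write $T=T'\times D$, and let $\iota\colon F=X^D\hookrightarrow X$ have normal bundle $\mathcal N$. Then $X\setminus F$ has fewer stabilizers, $T'$ acts on $F$ with finite stabilizers, and
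$$K_i^T(F)=K_i^{T'}(F)\otimes R(D).$$

*Reduction to $F$.* Split $\mathcal N^\vee$ by $D$-weights. Then $e(\mathcal N)$ is a product of factors $1+a_1\chi+a_2\chi^2+\cdots$, where $\chi\ne1$ is a character of $D$ and $a_p\in K_0^{T'}(F)$. Each factor acts injectively on $K_i^T(F)$: grade $R(D)$ by a cocharacter that is positive on $\chi$, and look at the term of lowest degree. So $\iota^*\iota_*$ is injective. A class that vanishes on $X\setminus F$ lies in the image of $\iota_*$. Hence
$$K_i^T(X)\to K_i^T(F)\oplus K_i^T(X\setminus F)$$
is injective. The property in the lemma passes to submodules and finite direct sums, so it remains to prove it for $F$.

*The case of $F$.* Let $\bar R$ be the image of $R(T')$ in $K_0^{T'}(F)$. Let $\mathfrak p$ be a prime of $\bar R$, viewed as a prime of $R(T')$. Then $K_0^{T'}(F)_{\mathfrak p}\neq0$. By Lemma 3 the support of $\mathfrak p$ fixes a point of $F$, so it is finite. The characters $\chi$ with $1-\chi\in\mathfrak p$ therefore form a subgroup of finite index, and $\bar R/\mathfrak p$ is finite-dimensional over $\mathbb Q$. Thus the finitely generated algebra $\bar R$ has Krull dimension zero, so it is finite-dimensional.

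Every $\bar R$-module $N$ embeds, by $v\mapsto(r\mapsto rv)$, in
$$\operatorname{Hom}_{\mathbb Q}(\bar R,N)=\bar R^\vee\otimes_{\mathbb Q}N .$$
This is a direct sum of copies of $\bar R^\vee=\operatorname{Hom}_{\mathbb Q}(\bar R,\mathbb Q)$. Taking $N=K_i^{T'}(F)$, we see that $P=\bar R^\vee\otimes R(D)$ works for $F$. ∎

Since $P$ is a noetherian module, we obtain:

> $(*)$ For each $u\in R(T)$, a single power of $u$ kills all the $u$-power torsion of $K_i^T(X)$.

**Proof of (c).** Let $M$ be $K_i^G(X)$ or $K_i^Z(Y)$, and let $H$ be $G$ or $Z$ accordingly. Inverting $\varepsilon_H$ changes neither $M^\sim$ nor $M^\wedge$. So by Lemmas 1 and 4 we may take the ring to be the noetherian ring $A^{W_H}$, and assume $M\subset\bigoplus P$ with $P$ finitely generated over it. The completed ring is flat, so $M^\sim$ injects into $\bigoplus P^\sim=\bigoplus P^\wedge$. The latter injects into $(\bigoplus P)^\wedge$, as one sees by projecting to each summand. The composite injection factors through $M^\wedge$. ∎

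## 5. Proof of (d)

We first treat the augmentation ideal. This is the statement that [K1] imports from [K2]. We follow the method of Atiyah and Segal [AS], with $(*)$ in place of their finiteness hypothesis.

**Proposition 5.** *For every linear algebraic group $H$ and every $H$-variety $Y$, the Chern character induces an isomorphism*
$$K_i^H(Y)^\wedge_{I_H}\xrightarrow{\ \sim\ }\prod_jCH_H^j(Y,i)=CH_H^*(Y,i)^\wedge_{J_H}.$$

*Proof.* An inverse system is *pro-zero* if each term receives the zero transition map from some later term. A map of inverse systems is a *pro-isomorphism* if its kernel and cokernel are pro-zero. Such a map is an isomorphism of pro-objects. It therefore remains one after tensoring with a fixed module, and it induces a homeomorphism of limits when the terms are given the discrete topology.

*Step 1: one character.* Let $\chi$ be a character of a torus $T$. Put $u=1-\chi^{-1}$ and $U^n=\chi^{\oplus n}\setminus\{0\}$. For any $T$-variety $Y'$, apply Facts 2 and 3 to the zero section of $Y'\times\chi^{\oplus n}$, whose Euler class is $u^n$. This gives an exact sequence
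$$0\to K_i^T(Y')/u^n\to K_i^T(Y'\times U^n)\xrightarrow{\partial_n}\ker\bigl(u^n\mid K_{i-1}^T(Y')\bigr)\to0 .$$
For $m\ge n$, let $\iota\colon Y'\times U^n\hookrightarrow Y'\times U^m$ be the linear embedding. Then $\iota_*\iota^*=u^{m-n}$ by Fact 1, and $\partial_m\iota_*=\partial_n$ by Fact 3. Hence
$$\partial_n\iota^*=u^{m-n}\partial_m .$$
By $(*)$ this vanishes when $m-n$ is large. So the left-hand maps form a pro-isomorphism.

*Step 2: tori.* Let $H=T$, and let $\chi_1,\dots,\chi_r$ be a basis of its characters. Define $u_s$ and $U_s^n$ from $\chi_s$ as in Step 1, so that $I_T=(u_1,\dots,u_r)$. For $\mathbf n=(n_1,\dots,n_r)$ and $0\le s\le r$, put
$$M_s(\mathbf n)=K_i^T(Y\times U_1^{n_1}\times\dots\times U_s^{n_s})\big/(u_{s+1}^{n_{s+1}},\dots,u_r^{n_r}).$$
If only $n_s$ varies, the pull-back $M_{s-1}(\mathbf n)\to M_s(\mathbf n)$ is a pro-isomorphism from Step 1 tensored with a fixed module. Its kernel and cokernel are thus pro-zero in $n_s$, and hence in $\mathbf n$. So the composite $M_0\to M_r$ is a pro-isomorphism.

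Put $M=K_i^T(Y)$, $C^j=CH_T^j(Y,i)$ and $Y_{\mathbf n}=(Y\times\prod_sU_s^{n_s})/T$. Then $M_r(\mathbf n)=K_i(Y_{\mathbf n})$. With Fact 5 we obtain homeomorphisms
$$M^\wedge_{I_T}=\varprojlim M_0(\mathbf n)\cong\varprojlim K_i(Y_{\mathbf n})\overset{\mathrm{ch}}{\cong}\varprojlim\prod_jCH^j(Y_{\mathbf n},i)=\prod_jC^j .$$
Here we used that $CH^j(Y_{\mathbf n},i)$ vanishes for $j>\dim Y_{\mathbf n}+i$ and equals $C^j$ for $j<\min_s n_s$.

It remains to compare $\prod C^j$ with the $J_T$-adic completion of $C=\bigoplus C^j$. As $I_T$ is finitely generated, $I_TM^\wedge_{I_T}$ is open. So its image contains $C^j$ for all $j\ge d$, for some $d$. This image lies in $J_T\prod C^j$, because $\mathrm{ch}(u_s)=1-\exp(-c_1(\chi_s))$ is divisible by $c_1(\chi_s)$. Taking homogeneous components gives
$$C^j=\sum_sc_1(\chi_s)\,C^{j-1}\qquad(j\ge d).$$
Hence $C^{\ge d+n}\subset J_T^nC\subset C^{\ge n}$, and so $C^\wedge_{J_T}=\prod C^j$.

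*Step 3: any group.* Let a finite group $W$ act on a finitely generated $\mathbb Q$-algebra $A$, preserving a maximal ideal $I$, and let it act semilinearly on an $A$-module $M$. Then $I$ is the only prime over $I^W$, so $I$ and $I^W$ define the same adic topology on $M$. The averaging projector is $A^W$-linear, so
$$(M^W)^\wedge_{I^W}=(M^\wedge_I)^W .$$
Apply this with $W=W_H$ to $(R(T),I_T)$ and to $(CH_T^*(\mathrm{pt}),J_T)$, and note that $\varepsilon_H\notin I_H$. By Lemma 1, the three groups in the proposition are the $W_H$-invariants of the corresponding groups for a maximal torus $T$. The maps of Step 2 are $W_H$-equivariant by naturality of $\mathrm{ch}$, and the result follows. ∎

The last step is the twisting argument of [EG3] and [K1].

**Proof of (d).** Let $\mathfrak q'$ be the kernel of the $L$-algebra map $x\colon R(Z)_L\to L$. The residue field of $\mathfrak q$ is $L$. So (b) and the remark after (3) give
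$$K_i^G(X)^\wedge_{\mathfrak m}\otimes_\kappa L\cong K_i^Z(Y)^\wedge_{\mathfrak q}=\bigl(K_i^Z(Y)_L\bigr)^\wedge_{\mathfrak q'} .$$
The formula for $t_x$ also defines a ring automorphism of $R(Z)_L$. Since weights multiply under tensor product, $t_x$ on $K_i^Z(Y)_L$ is semilinear over this automorphism.

Suppose $S$ acts on a representation $V$ of $Z$ by the single character $\chi|_S$. Then every $T$-weight of $V$ has $x$-value $x(\chi)$, so
$$x([V])=x(\chi)\dim V=\operatorname{rank}(t_x[V]).$$
Such classes span $R(Z)_L$. Hence $x=\operatorname{rank}\circ\,t_x$, and $t_x(\mathfrak q')=(I_Z)_L$. Therefore $t_x$ induces an isomorphism
$$\bigl(K_i^Z(Y)_L\bigr)^\wedge_{\mathfrak q'}\cong K_i^Z(Y)^\wedge_{I_Z}\otimes_{\mathbb Q}L .$$
Proposition 5 with $H=Z$ completes the proof. ∎
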